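\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Gaps in the potential complexity of equivalence relations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\Sg}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\Pm}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\bul}{\medskip\noindent$\bullet$\ }
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} For arbitrarily large countable ordinals $\xi$, we construct Borel isomorphism relations of potential class $\Pm{\xi}$ below which every equivalence relation is either potentially $\Pm{3}$ or again of potential class $\Pm{\xi}$. It follows that, from the class $\Pm{3}$ on, equivalence relations admit no Hurewicz-like tests, even in a very weak sense. If $\Gamma$ is a Borel class containing $\Pm{3}$, then any basis for the Borel equivalence relations that are not potentially $\Gamma$ has size continuum, has unbounded complexity, and is ill-founded. The examples come from towers of groups built by small cancellation.}

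\section{Introduction.}

This paper is about the descriptive set theory of equivalence relations. Our references are [K] for the classical theory and [Mo] for the effective one. Any Borel subset of a Polish space becomes clopen in a suitable finer Polish topology. This fails for subsets of a product if only product topologies are allowed. What remains of the Borel hierarchy is measured by the following notion, due to A. Louveau [Lo].\bigskip

\noindent{\bf Definition.} {\it Let $\Gamma$ be a Borel class, or a Wadge class of Borel sets. A Borel subset $A$ of a product $X\times Y$ of Polish spaces is $\pot(\Gamma)$ if it belongs to $\Gamma$ for the product of some finer zero-dimensional Polish topologies on $X$ and $Y$. It has potential class $\Pm{\xi}$ if it is $\pot(\Pm{\xi})$ and not $\pot(\Sg{\xi})$.}\bigskip

The notion was introduced to study Borel reducibility. For equivalence relations on Polish spaces we write
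$$F\leq_B E\ \Leftrightarrow\ \exists f\mbox{ Borel}\ \ F=(f\times f)^{-1}(E),$$
and $F<_BE$ if moreover $E\not\leq_BF$. If $F\leq_BE$ and $E$ is $\pot(\Gamma)$, then so is $F$. The potential class is therefore an invariant for reducibility, and one would like to know what forces it to be large.

For subsets of a single space, the answer is given by the theorem of Hurewicz and its extension by Louveau and Saint Raymond [Lo-SR]: a Borel set is outside $\Gamma$ exactly when one fixed set, the test, reduces to it. In [Le1], D. Lecomte found tests for the potential difference classes, valid for the sets that are both $\pot(\Sg{3})$ and $\pot(\Pm{3})$. He later removed this restriction and reached all levels (see [Le2]):\bigskip

\noindent{\bf Theorem.} (Lecomte) {\it Let $\Gamma$ be a non self-dual Borel class. There are a closed set $C\subseteq 2^\omega\times2^\omega$ and a Borel set $S\subseteq C$ such that, for any Borel subset $A$ of a product $X\times Y$ of Polish spaces, the following are equivalent:\smallskip

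\noindent (a) $A$ is not $\pot(\Gamma)$.\smallskip

\noindent (b) There are continuous maps $u:2^\omega\to X$ and $v:2^\omega\to Y$ with $C\cap(u\times v)^{-1}(A)=S$.}\bigskip

The reduction in (b) only holds on $C$. For equivalence relations, one wants tests that are equivalence relations and reductions that hold everywhere. It is reasonable to allow several tests.\bigskip

\noindent{\bf Definition.} {\it Let $\cal C$ be a class of Borel equivalence relations. A $\Gamma$-basis for $\cal C$ is a family $\cal B$ of Borel equivalence relations, none of them $\pot(\Gamma)$, such that each $E\in\cal C$ which is not $\pot(\Gamma)$ satisfies $F\leq_BE$ for some $F\in\cal B$.}\bigskip

Three classical dichotomies provide bases with one element. For the class of all Borel equivalence relations, equality on $2^\omega$ is a $\Sg{1}$-basis (Silver [Si]), and $E_0$ is both a $\Pm{1}$-basis and a $\Pm{2}$-basis (Harrington, Kechris and Louveau [H-K-Lo]). For the Borel orbit equivalence relations of closed subgroups of $S_\infty$ with an invariant metric, $E_0^\omega$ is both a $\Sg{2}$-basis and a $\Sg{3}$-basis (Hjorth and Kechris [Hj-K]).

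In the other direction, Clemens, Lecomte and Miller [C-Le-M] proved that the class of all Borel equivalence relations has no $\Gamma$-basis with one element when $\Sg{2}\subseteq\Gamma$. They play orbit equivalence relations against treeable relations lying above $E_1$. So their argument does not apply among isomorphism relations, whose potential classes were determined in [Hj-K-Lo] and follow a very regular pattern. One could still hope for a countable basis, or for a parametrized family of tests like the one found by Greb\'\i k [G] for classification by countable structures. At the very least, one would expect a relation which is not $\pot(\Gamma)$ to contain another such relation whose complexity is bounded in terms of $\Gamma$.

We show that all of this fails. Let $\cal P$ be the class of equivalence relations induced by a free continuous action of a countable product of countable discrete groups on a Polish space. These relations are Borel, and each is bireducible with isomorphism on the countable models of a sentence of $L_{\omega_1\omega}$ (see [B-K]). We denote by $E_\infty$ the universal countable Borel equivalence relation. Its countable power $E_\infty^\omega$ is $\pot(\Pm{3})$. Our main result is the following.\bigskip

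\noindent{\bf Theorem.} {\it Let $\xi=\omega^\delta$, where $1\leq\delta<\omega_1$. There is a family $(E_c)_{c\in2^\omega}$ of members of $\cal P$, each of potential class $\Pm{\xi}$, such that every equivalence relation $F\leq_BE_c$ satisfies exactly one of the following:\smallskip

\noindent (a) $F\leq_BE_\infty^\omega$, so that $F$ is $\pot(\Pm{3})$.\smallskip

\noindent (b) $F$ has potential class $\Pm{\xi}$.\smallskip

\noindent Moreover, in case (b), $F\not\leq_BE_d$ for $d\neq c$, and there is $F'\in\cal P$ of potential class $\Pm{\xi}$ with $F'<_BF$.}\bigskip

Thus no class strictly between $\Pm{3}$ and $\Pm{\xi}$ is the potential class of a relation below $E_c$.\bigskip

\noindent{\bf Corollary.} {\it Let $\Gamma$ be a Borel class, or a Wadge class of Borel sets, containing $\Pm{3}$. Let $\cal B$ be a $\Gamma$-basis for some class containing $\cal P$. Then:\smallskip

\noindent (a) For arbitrarily large $\xi<\omega_1$, $\cal B$ contains $2^{\aleph_0}$ pairwise incomparable relations of potential class $\Pm{\xi}$.\smallskip

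\noindent (b) $\cal B$ contains an infinite $<_B$-decreasing sequence.}\bigskip

So there is no countable basis, no basis of bounded complexity and no antichain basis, whether we consider all Borel equivalence relations or only isomorphism relations. By [Hj-K-Lo], a Borel isomorphism relation is $\pot(\Pm{3})$ exactly when it is reducible to equality of countable sets of reals. The case $\Gamma=\Pm{3}$ is thus about the obstructions to classification by such sets.

The class $\Pm{3}$ cannot be lowered, since the three dichotomies above apply to $\cal P$. For this class the problem is now settled at every level: the non self-dual Borel classes $\Sg{1}$, $\Pm{1}$, $\Sg{2}$, $\Pm{2}$, $\Sg{3}$ have a single test, and the corollary applies to all the others.

In Section 2 we attach an equivalence relation to a tower of countable groups. We show that a relation below it either reduces to $E_\infty^\omega$ or comes with a non-trivial subtower. In Section 3 we build long towers all of whose non-trivial subtowers are as long as the whole. The two are combined in Section 4.\bigskip

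\noindent{\bf Questions.} (a) Does the class of all Borel equivalence relations have a $\Sg{2}$-basis of bounded complexity?\smallskip

\noindent (b) Our gaps go from $\Pm{3}$ to $\Pm{\omega^\delta}$. Which other pairs of classes are the ends of a gap?\smallskip

\noindent (c) Are there relations of arbitrarily high potential class that are $\leq_B$-minimal among those which are not $\pot(\Pm{3})$?

\section{The equivalence relation of a tower of groups.}

\noindent{\bf (A) A dichotomy.}\bigskip

\noindent{\bf Notation.} A {\it tower} is a sequence $T=(T_m,p_m)_{m\in\omega}$ of countable groups and homomorphisms $p_m:T_{m+1}\to T_m$. For $n\leq m$, we denote the composite map by $p_{n,m}:T_m\to T_n$. A {\it subtower} is a sequence $S$ of subgroups $S_m\leq T_m$ with $p_m[S_{m+1}]\subseteq S_m$. It is {\it pro-trivial} if for each $n$ there is $m\geq n$ with $p_{n,m}[S_m]=\{1\}$.

\bul We write $G_T$ for the Polish group $\prod_mT_m$, and $X_T$ for the same product viewed as a space. The formula
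$$(g\cdot x)_m:=g_m\,x_m\,p_m(g_{m+1})^{-1}$$
defines a continuous action of $G_T$ on $X_T$. Its orbit equivalence relation is denoted by $E_T$. The set of orbits is the set $\lim^1T$ of [Bo-Ka]. For abelian groups, such relations are studied in [Be-Lu-P].

\bul The sets $V_m:=\{g\in G_T\mid\forall k\leq m\ \ g_k=1\}$ are open normal subgroups and form a basis at the identity. If $v\in V_m$, then $(v\cdot x)\res m=x\res m$.

\bul For $x\in X_T$, the {\it twist} $T[x]$ is the tower with the same groups as $T$ and the maps $t\mapsto x_mp_m(t)x_m^{-1}$. Its composite maps differ from the $p_{n,m}$ by inner automorphisms of $T_n$. We write $zx$ for the pointwise product, to be distinguished from $z\cdot x$. The map $z\mapsto zx$ is an equivariant homeomorphism from $X_{T[x]}$ onto $X_T$, and it sends $1$ to $x$.\bigskip

The subtower produced by the next result is an analogue of the essential range of a cocycle (see [Sc]). Alternative (a) is related to Allison's analysis of $\pot(\Pm{3})$ relations in [A].

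\begin{thm}\label{dich}
Let $T$ be a tower, $Y$ a Polish space, $f:Y\to X_T$ a Borel map, and $F:=(f\times f)^{-1}(E_T)$. Then at least one of the following holds:\smallskip

\noindent (a) $F\leq_BE_\infty^\omega$.\smallskip

\noindent (b) There are $x\in X_T$, a subtower $S$ of $T[x]$ which is not pro-trivial, and a continuous map $\varphi:X_S\to Y$ such that $f(\varphi(z))\ E_T\ zx$ for every $z\in X_S$.
\end{thm}

\begin{pf} We write $G,X,E$ for $G_T,X_T,E_T$, and we may assume that $Y\neq\emptyset$. Choose a continuous surjection $\pi:\omega^\omega\to Y$ such that $e:=f\circ\pi$ is continuous. Working relative to a real, we may assume that $T$ and $e$ are recursive. Let $D$ be the countable dense subgroup of $G$ made of the finitely supported elements. Put
$$P:=\{x\in X\mid\forall n\ \exists m\ \forall h\in D\setminus V_n\ \exists B\in\Borel(X)\ \ x\in B\mbox{ and }B\cap(hV_m\cdot B)=\emptyset\}.$$
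By the usual coding of the $\Borel$ sets, $P$ is $\Ca$.\bigskip

\noindent{\bf Case 1.} The range of $e$ is contained in $P$.\medskip

If $B$ is $\Borel$, $h\in D$ and $B\cap(hV_m\cdot B)=\emptyset$, then $V_m\cdot B$ and $hV_m\cdot B$ are disjoint $V_m$-invariant analytic sets. They can be separated by a $V_m$-invariant Borel set (see 14.14 in [K]). Choose an increasing sequence $({\cal C}_m)$ of countable families of Borel sets, where ${\cal C}_m$ consists of $V_m$-invariant sets, is closed under the action of $D$, and contains such a separating set for each pair $(B,h)$, as well as all cylinders of length $m$.

Set $\tau_m(x):=\{C\in{\cal C}_m\mid x\in C\}$. The map $\tau_m:X\to2^{{\cal C}_m}$ is Borel and $D$-equivariant, and the orbit equivalence relation of $D$ on $2^{{\cal C}_m}$ is a countable Borel equivalence relation. To get (a), it is therefore enough to check that, for $x\in P$ and $x'\in X$,
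$$x\ E\ x'\ \Leftrightarrow\ \forall m\ \exists h\in D\ \ \tau_m(h\cdot x)=\tau_m(x').$$
If $x'=g\cdot x$, take $h\in D\cap V_mg$. Conversely, let $h(m)$ be a witness for $m$. For $j\geq m$ we have $\tau_m(h(j)\cdot x)=\tau_m(h(m)\cdot x)$, and so $\tau_m(h(m)^{-1}h(j)\cdot x)=\tau_m(x)$. Given $n$, take $m$ as in the definition of $P$. Then $\tau_m(h\cdot x)\neq\tau_m(x)$ for all $h\in D\setminus V_n$, so that $h(m)^{-1}h(j)\in V_n$ for all $j\geq m$. Thus $(h(j))$ converges to some $g\in G$. As $(h(j)\cdot x)\res j=x'\res j$, we get $g\cdot x=x'$.\bigskip

\noindent{\bf Case 2.} The $\Ana$ set $e^{-1}(X\setminus P)$ is not empty.\medskip

By Gandy's basis theorem, it contains some $y$ with $\omega_1^y=\omega_1^{CK}$. Put $x:=e(y)$. Then $\omega_1^x=\omega_1^{CK}$, so that every $\Ca$ set containing $x$ has a $\Borel$ subset containing $x$. For $m\in\omega$ and $s\in\omega^{<\omega}$, let $N_s$ be the basic clopen set given by $s$, and set
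$$A_{m,s}:=\{g\in G\mid g\cdot x\in V_m\cdot e[N_s]\},\qquad K_m:=\{h\in G\mid\forall s\ \ A_{m,s}h=A_{m,s}\}.$$
Each $A_{m,s}$ is a union of cosets of $V_m$, so that $K_m$ is a subgroup containing $V_m$. As $A_{m,s}=V_mA_{m+1,s}$, we have $K_{m+1}\subseteq K_m$.

\bul There is $n$ such that no $K_m$ is contained in $V_n$. Indeed, let $n$ witness that $x\notin P$, and fix $m$. There is $h\in D\setminus V_n$ such that no $\Borel$ set $B$ containing $x$ is disjoint from $hV_m\cdot B$. We show that $h\in K_m$.

Otherwise there are $s$ and $g\in D$ such that exactly one of $g$, $gh$ is in $A_{m,s}$. The set $H:=g^{-1}V_m\cdot e[N_s]$ is $\Ana$ and $V_m$-invariant, and $x$ is in exactly one of the two sets $H$ and $h^{-1}\cdot H$. Intersecting that one with a $\Borel$ set which contains $x$ and avoids the other, we get a $\Ana$ set $H'\ni x$. Either $H'\subseteq H$ and $hV_m\cdot H'$ avoids $H$, or $H'$ avoids $H$ and $hV_m\cdot H'\subseteq H$. In both cases $H'\cap(hV_m\cdot H')=\emptyset$. Two applications of the separation theorem give a $\Borel$ set $B\supseteq H'$ with the same property, which is absurd.

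\bul We define the subtower. Let $p'$ denote the maps of $T[x]$. Choose $s\prec y$ so long that all points of $e[N_s]$ begin with $x\res m$. As $1\in A_{m,s}$, we have $K_m\subseteq A_{m,s}$. Hence each $h\in K_m$ satisfies $(h\cdot x)\res m=x\res m$, that is,
$$h_k=p'_k(h_{k+1})\quad\mbox{for }k<m.$$
It follows that the groups $S_m:=\{h_m\mid h\in K_m\}$ form a subtower of $T[x]$. By the previous point, $p'_{n,m}[S_m]\neq\{1\}$ for all $m\geq n$, so that $S$ is not pro-trivial.

For $t\in S_m$, let $\hat t\in G$ have coordinates $p'_{k,m}(t)$ for $k\leq m$, and $1$ for $k>m$. Then $\hat t\in K_m$, since $V_m\subseteq K_m$. On a point beginning with $x\res m$, the only effect of $\hat t$ is to multiply the coordinate $m$ by $t$ on the left.

\bul We define $\varphi$. Given $z\in X_S$, put $k(0):=1$ and $k(m+1):=k(m)\hat z_m$. Then
$$k(m)\cdot x=(z_0x_0,\dots,z_{m-1}x_{m-1},x_m,x_{m+1},\dots),$$
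which tends to $zx$. We construct $a(m)\in G$ and $y(m)\in\omega^\omega$, depending only on $z\res m$, such that
$$\begin{array}{ll}
(i)&e(y(m))=a(m)k(m)\cdot x,\\
(ii)&a(m+1)\in V_m\,a(m),\\
(iii)&y(m+1)\res m=y(m)\res m.
\end{array}$$
We start with $a(0):=1$ and $y(0):=y$. At step $m$, let $s:=y(m)\res m$. By (i), $a(m)k(m)\in A_{m,s}$. As $\hat z_m\in K_m$, we also have $a(m)k(m+1)\in A_{m,s}$. This gives $y(m+1)\in N_s$ and $v\in V_m$ with $e(y(m+1))=v\,a(m)k(m+1)\cdot x$, and we set $a(m+1):=v\,a(m)$.

The sequence $(a(m))$ converges to some $a\in G$, and $(y(m))$ converges to a point $\psi(z)$ which depends continuously on $z$. By (i), $e(\psi(z))=a\cdot(zx)$. So (b) holds with $\varphi:=\pi\circ\psi$.
\end{pf}

\noindent{\bf (B) The complexity of a graded tower.}\bigskip

From now on we fix $\xi=\omega^\delta$ with $1\leq\delta<\omega_1$, and we put $\Lambda:=\omega\cdot\xi$. Note that $\Lambda>\omega$ is closed under ordinal addition.

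\begin{defi}\label{graded}
A graded tower is a tower $T$, together with normal subgroups $T^\gamma_m$ of $T_m$ indexed by the ordinals $\gamma$, and ordinals $\lambda_m<\Lambda$ with supremum $\Lambda$, such that\smallskip

\noindent (a) $T^0_m=T_m$, and $T^\gamma_m=\bigcap_{\beta<\gamma}T^\beta_m$ if $\gamma$ is a limit ordinal.\smallskip

\noindent (b) $T^{\gamma+1}_m$ is a proper subgroup of $T^\gamma_m$ if $\gamma<\lambda_m$, and $T^\gamma_m=\{1\}$ if $\gamma\geq\lambda_m$.\smallskip

\noindent (c) $p_m[T^\gamma_{m+1}]=T^{\gamma+1}_m$.
\end{defi}

\noindent{\bf Notation.} Let $T$ be a graded tower. The {\it rank} $\rho(t)$ of $t\in T_m\setminus\{1\}$ is the largest $\gamma$ with $t\in T^\gamma_m$. It is invariant under conjugation, and $\rho(p_m(t))>\rho(t)$ whenever $t\in T_{m+1}$ and $p_m(t)\neq1$.

\bul By normality, every twist of $T$ is graded by the same subgroups. For $\gamma<\Lambda$, the subtower $T^\gamma:=(T^\gamma_m)_m$ is graded by the subgroups $T^{\gamma+\beta}_m$, since $\Lambda$ is closed under addition.

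\bul For $x,x'\in X_T$, we write $x\sim_{\gamma,m}x'$ if $x\res m=x'\res m$ and $x_k^{-1}x'_k\in T^\gamma_k$ for every $k$. This equivalence relation is preserved by the action of each $g\in G_T$.

\begin{lem}\label{tail}
Let $T$ be a graded tower.\smallskip

\noindent (a) For $\gamma<\Lambda$, $E_{T^\gamma}$ is the restriction of $E_T$ to $X_{T^\gamma}$. The action of $G_T$ on $X_T$ is free.\smallskip

\noindent (b) For $x\in X_T$, $\gamma<\Lambda$ and $m\in\omega$, there is $x'\sim_{\gamma,m}x$ outside the orbit of $x$.\smallskip

\noindent (c) If $x\sim_{\gamma+\omega,m}x'$ and $j>m$, then there is $h\in V_m$ with $h\cdot x'\sim_{\gamma,j}x$.
\end{lem}

\begin{pf} (a) Let $\gamma\leq\Lambda$, $z,z'\in X_{T^\gamma}$, and $g\cdot z=z'$. We show that $g\in G_{T^\gamma}$. For each $k$, the elements $g_k$ and $p_k(g_{k+1})$ are congruent modulo $T^\gamma_k$. So if $g_k\notin T^\gamma_k$, then $p_k(g_{k+1})$ has the same rank as $g_k$, and $\rho(g_{k+1})<\rho(g_k)<\gamma$. This would give an infinite decreasing sequence of ordinals. Applying this to $T[x]$ with $\gamma=\Lambda$, we see that the stabilizer of $x$ is trivial.\medskip

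\noindent (b) Replacing $T$ with $T[x]$, we may assume that $x=1$. Choose $n\geq m$ with $\lambda_n\geq\gamma+\omega$, and enumerate $T_n$ as $\{t_j\mid j\geq n\}$. Put $z_k:=1$ for $k<n$. For $j\geq n$, choose $z_j\in T^\gamma_j$ by induction so that
$$y_j:=z_n\,p_{n,n+1}(z_{n+1})\cdots p_{n,j}(z_j)\ \notin\ t_j\,T_n^{\gamma+(j-n)+1}.$$
This is possible because $p_{n,j}[T^\gamma_j]=T_n^{\gamma+(j-n)}$ is strictly larger than $T_n^{\gamma+(j-n)+1}$. Then $z\sim_{\gamma,m}1$. If $z$ were in the orbit of $1$, (a) would give $g\in G_{T^\gamma}$ with $g_k=z_kp_k(g_{k+1})$ for all $k$. Then $g_n=y_j\,p_{n,j+1}(g_{j+1})\in y_jT_n^{\gamma+(j-n)+1}$. So $g_n\neq t_j$ for every $j\geq n$, which is absurd.\medskip

\noindent (c) Put $h_k:=1$ for $k\leq m$ and for $k>j$. For $m\leq k<j$, assume that $h_k\in T_k^{\gamma+(j-k)}$ has been chosen. Then $x_k^{-1}h_kx'_k$ is also in $T_k^{\gamma+(j-k)}$, so it is of the form $p_k(h_{k+1})$ with $h_{k+1}\in T_{k+1}^{\gamma+(j-k-1)}$. With these choices $(h\cdot x')\res j=x\res j$, and $h\in G_{T^\gamma}$.
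\end{pf}

The idea that long towers give complicated orbits goes back to Solecki's group trees [So]. See [Hj-K-Lo] and [Lu] for related computations with Polishable subgroups.

\begin{thm}\label{class}
Let $T$ be a graded tower. Then $E_T$ belongs to $\cal P$ and has potential class $\Pm{\xi}$.
\end{thm}

\begin{pf} By Lemma \ref{tail}.(a), $E_T\in\cal P$.

\bul We show that $E_T$ is $\Pm{\xi}$. Given $x,x'\in X_T$, define subsets of $T_m$, decreasing with $\gamma$, by
$$W^0_m:=T_m,\qquad W^{\gamma+1}_m:=x'_m\,p_m[W^\gamma_{m+1}]\,x_m^{-1},$$
with intersections at limit stages. By induction, $W^\gamma_m$ is contained in a single coset of $T^\gamma_m$. If $g\cdot x=x'$, then $g_m\in W^\gamma_m$ for all $m$ and $\gamma$. Conversely, assume that $W^\gamma_m\neq\emptyset$ for all $m$ and all $\gamma<\Lambda$. For $\lambda_m\leq\gamma<\Lambda$, $W^\gamma_m$ is a fixed singleton $\{g_m\}$. Then $g_m=x'_mp_m(g_{m+1})x_m^{-1}$, so that $g\cdot x=x'$. Thus
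$$x\ E_T\ x'\ \Leftrightarrow\ \forall m\ \forall\eta<\xi\ \exists t\in T_m\ \ t\in W^{\omega\cdot\eta}_m.$$
Now $t\in W_m^{\gamma+\omega}$ holds if and only if for each $k$ there is $t'\in W^\gamma_{m+k}$ satisfying, together with $t$, a condition which is clopen in $(x,x')$. By induction on $\eta$, the set of pairs $(x,x')$ with $t\in W^{\omega\cdot\eta}_m$ is therefore $\Pm{2\cdot\eta+1}$. As $\xi$ is a limit ordinal, $E_T$ is $\Pm{\xi}$.

\bul We prove the following by induction on $\eta\geq1$.\medskip

\noindent{\it If $A\subseteq X_T$ is $\Pm{\eta}$, $x\sim_{\omega\cdot\eta,m}x'$, and $v\cdot x\in A$ for comeager many $v\in V_m$, then $v\cdot x'\in A$ for comeager many $v\in V_m$.}\medskip

Assume that the conclusion fails. The complement of $A$ is a countable union of sets each of which is $\Pm{\theta}$ for some $1\leq\theta<\eta$, or is a cylinder, in which case we put $\theta:=0$. So there are such a set $R$, $g\in V_m$ and $j>m$ with $vg\cdot x'\in R$ for comeager many $v\in V_j$. If $R$ is a cylinder, we take $j$ larger than its length. Lemma \ref{tail}.(c) gives $h\in V_m$ with $h\cdot x\sim_{\omega\cdot\theta,j}x'$, and then $gh\cdot x\sim_{\omega\cdot\theta,j}g\cdot x'$. Hence $vgh\cdot x\in R$ for comeager many $v\in V_j$, by the induction hypothesis if $\theta\geq1$ and trivially if $\theta=0$. As $V_jgh$ is an open subset of $V_m$, this contradicts the assumption on $x$.

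\bul Suppose that $E_T$ is $\pot(\Sg{\xi})$. A finer Polish topology on $X_T$ agrees with the initial one on a dense $G_\delta$ set. So there is a dense $G_\delta$ set $C$ whose intersection with each orbit is $\Sg{\xi}$. By the Kuratowski--Ulam theorem, there is $x_0$ with $g\cdot x_0\in C$ for comeager many $g\in G_T$. Write $C\cap(G_T\cdot x_0)$ as a countable union of sets of multiplicative class less than $\xi$. For one of them, say $A\in\Pm{\eta}$, there are $m$ and a point $x$ of the orbit with $v\cdot x\in A$ for comeager many $v\in V_m$. Lemma \ref{tail}.(b) gives $x'\sim_{\omega\cdot\eta,m}x$ outside the orbit. By the previous point, $v\cdot x'\in A$ for some $v$. This is absurd, since $A$ is contained in the orbit.
\end{pf}

\section{Towers without short subtowers.}

We want a graded tower $T$ in which every subtower that is not pro-trivial contains some $T^\gamma$. The difficulty is that any sequence of elements $t_m\in T_m$ generates a subtower, and one expects it to be short if these elements commute, or if they are free. So we arrange that two non-commuting elements always generate a large subgroup, as in Ol'shanskii's Tarski monsters. This has to be done in all the quotients $T_m/T^\gamma_m$ at once, without disturbing the ranks.

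\begin{thm}\label{towers}
Let $(\lambda_m)$ be a strictly increasing sequence of ordinals with supremum $\Lambda$. There is a family $(T(c))_{c\in2^\omega}$ of graded towers, with these ordinals $\lambda_m$, such that the following hold for all $c,d\in2^\omega$ and all $n\leq m$.\smallskip

\noindent (a) Two commuting elements of $T_m(c)\setminus\{1\}$ have the same rank.\smallskip

\noindent (b) If $a,b\in T_m(c)$ and $p_{n,m}(a)$, $p_{n,m}(b)$ do not commute, then $T^{\lambda_n}_m(c)\subseteq\langle a,b\rangle$.\smallskip

\noindent (c) Let $a,b\in T_n(c)$ be non-commuting, and let $a',b'\in T_m(d)$. Assume that $c\neq d$, or that $p_{n,m}(a')$ and $p_{n,m}(b')$ commute. Then there is a group word $u$ with $u(a',b')=1$ and $u(a,b)\neq1$.
\end{thm}

\noindent{\bf (A) Small cancellation.}\bigskip

Recall that, in a torsion-free hyperbolic group, the centralizer of a non-trivial element is cyclic and malnormal. Two elements are {\it commensurable} if they have conjugate non-zero powers. We use the following known result, which originates in [Ol].

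\begin{thm}\label{osin} {\rm (Ol'shanskii, Osin)} Let $Q$ be a torsion-free hyperbolic group and $h\in Q\setminus\{1\}$.\smallskip

\noindent (a) If $d\in Q$ does not commute with $h$, then for all large $i$ the element $dh^i$ is non-trivial and not commensurable with $h$.\smallskip

\noindent (b) Let $g\in Q\setminus\{1\}$ be not commensurable with $h$, let $w\in Q$, and let $B\subseteq Q\setminus\{1\}$ be finite. For all large $j$, the quotient of $Q$ by the normal closure of
$$w\,h^{j+1}g^{j+1}h^{j+2}g^{j+2}\cdots h^{2j}g^{2j}$$
is torsion-free hyperbolic, and no element of $B$ is trivial in it.
\end{thm}

Here is where to find this. By Corollary 1.7 in [Os1], $Q$ is hyperbolic relative to the centralizer of $h$, and in (b) relative to the centralizers of $h$ and $g$. Part (a) is then Lemma 4.4 in [Os1]. Part (b) is the argument proving Theorem 2.4 in [Os2]. One puts $w$ and $B$ in the finite relative generating set. By Theorem 7.5 there, for any given $\varepsilon,\mu,\rho$, the displayed word satisfies the condition $C_1(\varepsilon,\mu,1/3,2,\rho)$ as soon as $j$ is large. By Lemmas 5.1 and 6.3 there, the quotient map is injective on the generators and the identity, and the quotient is torsion-free and hyperbolic relative to two cyclic subgroups, hence hyperbolic.\bigskip

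\noindent{\bf Notation.} In the free group on ${\sf x},{\sf y}$, we put ${\sf h}:={\sf x}{\sf y}{\sf x}^{-1}{\sf y}^{-1}$, ${\sf g}_i:={\sf x}{\sf h}{\sf x}^{-1}{\sf h}^i$, and
$$u_{i,j}:={\sf h}^{j+1}{\sf g}_i^{j+1}{\sf h}^{j+2}{\sf g}_i^{j+2}\cdots{\sf h}^{2j}{\sf g}_i^{2j}.$$
Note that $u_{i,j}(a,b)=1$ whenever $a$ and $b$ commute. A property holds for {\it almost all} $(i,j)$ if, for all large $i$, it holds for all large $j$. This notion is closed under finite conjunctions, which will allow us to use the same word in several groups.

\begin{lem}\label{sc}
Let $Q$ be a torsion-free hyperbolic group, $a,b\in Q$ non-commuting, $w\in Q$, and $B\subseteq Q\setminus\{1\}$ finite. For almost all $(i,j)$, we have $u_{i,j}(a,b)\neq1$, the quotient of $Q$ by the normal closure of $w\,u_{i,j}(a,b)$ is torsion-free hyperbolic, and no element of $B$ is trivial in it.
\end{lem}

\begin{pf} Let $h:=aba^{-1}b^{-1}\neq1$ and $d:=aha^{-1}$. If $d$ commuted with $h$, then by malnormality $a$ would commute with $h$, hence with $a^{-1}h=ba^{-1}b^{-1}$. By malnormality again, $a$ would commute with $b$. So Theorem \ref{osin}.(a) applies, and then (b) applies to $g:=dh^i$ for all large $i$. This gives the assertions about the quotient. Applying them with $w:=a$ and $B:=\{a\}$, we see that $u_{i,j}(a,b)\neq1$ for almost all $(i,j)$.
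\end{pf}

\noindent{\bf (B) The construction.}\bigskip

\noindent{\bf Notation.} Let $I_m$ be the countable set of strictly decreasing sequences of ordinals $\nu=(\gamma_k,\dots,\gamma_m)$, indexed by an interval $[k,m]$ with $k\leq m$, such that $\gamma_k<\lambda_k$. We put $r(\nu):=\gamma_m$. The values of $r$ on $I_m$ are exactly the ordinals below $\lambda_m$.

\bul Let $\FF_m$ be the free group on the letters $a_\nu,b_\nu$, for $\nu\in I_m$, and let $\FF$ be the disjoint union of the $\FF_m$. The homomorphism $q_m:\FF_{m+1}\to\FF_m$ sends $a_\nu,b_\nu$ to $a_{\nu^-},b_{\nu^-}$ if $\nu$ has at least two terms, where $\nu^-$ is obtained by deleting the last one. Otherwise it sends them to $1$. The composite maps are denoted by $q_{k,m}$.

\bul For $R\subseteq\FF$, let $Q_{m,\gamma}(R)$ be the quotient of $\FF_m$ by the normal closure of $R\cap\FF_m$ and of the letters $a_\nu,b_\nu$ with $r(\nu)\geq\gamma$. If $k\leq m$, words of $\FF_m$ are evaluated in $Q_{k,\gamma}(R)$ through $q_{k,m}$.

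\bul Assume that $R$ is finite, and that $\Sigma\subseteq\bigcup_mI_m$ is a finite set containing the indices of the letters occurring in $R$. Let $Q^\Sigma_{m,\gamma}(R)$ be the group generated by the letters with index in $\Sigma\cap I_m$, subject to the same relations. Then $Q_{m,\gamma}(R)$ is the free product of $Q^\Sigma_{m,\gamma}(R)$ and the free group on the other letters with $r(\nu)<\gamma$. The finite presentation of $Q^\Sigma_{m,\gamma}(R)$ depends on $\gamma$ only through the set $\{\nu\in\Sigma\cap I_m\mid r(\nu)\geq\gamma\}$. So for each $m$ there are only finitely many such presentations.

\begin{defi}
A condition is a pair $(R,B)$ of finite subsets of $\FF$ such that, for all $m$ and $\gamma$,\smallskip

\noindent (a) $q_m[R\cap\FF_{m+1}]\subseteq R$.\smallskip

\noindent (b) $Q^\Sigma_{m,\gamma}(R)$ is torsion-free hyperbolic (this does not depend on the choice of $\Sigma$).\smallskip

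\noindent (c) $a_\nu$ and $b_\nu$ do not commute in $Q_{m,\gamma}(R)$ if $\nu\in I_m$ and $r(\nu)<\gamma$.\smallskip

\noindent A condition $(R',B')$ extends $(R,B)$ if $R\subseteq R'$, $B\subseteq B'$ and, for all $m$ and $\gamma$, each word of $B\cap\FF_m$ which is non-trivial in $Q_{m,\gamma}(R)$ remains so in $Q_{m,\gamma}(R')$.
\end{defi}

Extension is transitive, $(\emptyset,\emptyset)$ is a condition, and enlarging $B$ always gives an extension.

\begin{lem}\label{ext}
Let $(R,B)$ be a condition, and $a,b,w\in\FF_m$. Assume that
$$\mbox{for all }k\leq m\mbox{ and all }\gamma\mbox{, if }a,b\mbox{ commute in }Q_{k,\gamma}(R)\mbox{, then }w\mbox{ is trivial there.}\eqno(*)$$
Then, for almost all $(i,j)$, the pair $\big(R\cup\{q_{k,m}(w\,u_{i,j}(a,b))\mid k\leq m\},B\big)$ is a condition extending $(R,B)$.
\end{lem}

\begin{pf} Choose a finite set $\Sigma$, closed under $\nu\mapsto\nu^-$, containing the indices of the letters of $R$, $B$, $a$, $b$ and $w$. Nothing changes at the levels $k>m$. At the levels $k\leq m$, there are finitely many presentations $Q^\Sigma_{k,\gamma}(R)$ to consider, and each receives one new relator. If $a$ and $b$ commute in such a group, then the new relator is already trivial there, by $(*)$. Otherwise we apply Lemma \ref{sc}. The finite set to be preserved consists of the non-trivial values of the words of $B\cap\FF_k$ and of the commutators of $a_\nu$ and $b_\nu$, for $\nu\in\Sigma\cap I_k$. The letters with index outside $\Sigma$ are not involved in the new relators. So almost all $(i,j)$ work in all these groups at once.
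\end{pf}

\noindent{\bf Proof of Theorem \ref{towers}.} We consider the following operations on conditions.\medskip

\noindent (1) Given $v\in\FF$, add $v$ to $B$.\smallskip

\noindent (2) Given $a,b,w\in\FF_m$ satisfying $(*)$, apply Lemma \ref{ext}.\smallskip

\noindent (3) Let $(R,B)$ and $(R',B')$ be two conditions, and $n\leq m$. Let $a,b\in\FF_n$ be non-commuting in $Q_{n,\Lambda}(R)$, and let $a',b'\in\FF_m$. Choose $(i,j)$ such that Lemma \ref{ext} applies to $(R',B')$, $a'$, $b'$ and $w:=1$, and such that $u_{i,j}(a,b)$ is non-trivial in $Q_{n,\Lambda}(R)$. This is possible by Lemma \ref{sc}. Add the relators $q_{k,m}(u_{i,j}(a',b'))$ to $R'$, and add $u_{i,j}(a,b)$ to $B$.\smallskip

\noindent (4) Do as in (3) with a single condition $(R,B)=(R',B')$, provided that $a',b'$ commute in $Q_{n,\Lambda}(R)$. The new relators do not change $Q_{n,\Lambda}(R)$, so $u_{i,j}(a,b)$ is still non-trivial there when we add it to $B$.\medskip

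Call a {\it task} a choice of one of these operations and of the integers and words involved. We enumerate the countably many tasks, and build conditions $(R_s,B_s)$, for $s\in2^{<\omega}$, starting with $(\emptyset,\emptyset)$. At level $l\geq1$, each $s\in2^l$ first receives a copy of the condition of $s\res(l-1)$. We then run through the first $l$ tasks, for each $s\in2^l$ or, in case (3), for each ordered pair of distinct elements of $2^l$. We perform each task whose hypothesis holds at that moment.

Fix $c\in2^\omega$ and put $R:=\bigcup_lR_{c\upharpoonright l}$. Let $T_m=T_m(c):=Q_{m,\Lambda}(R)$, let $p_m$ be induced by $q_m$, and let $T^\gamma_m$ be the normal closure in $T_m$ of the letters $a_\nu,b_\nu$ with $r(\nu)\geq\gamma$. Then $T_m/T^\gamma_m=Q_{m,\gamma}(R)$ is the direct limit of the groups $Q_{m,\gamma}(R_{c\upharpoonright l})$. So it is torsion-free, and $a_\nu,b_\nu$ do not commute in it if $r(\nu)<\gamma$. By operation (1), we have the following.\medskip

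\noindent $(\dagger)$ {\it For each $v\in\FF_m$, at all sufficiently late stages of the construction along $c$, the set of $\gamma$ such that $v$ is trivial in $Q_{m,\gamma}$ is the same as in the limit.}\medskip

Applying $(\dagger)$ to the images of $w$ and of the commutator of $a$ and $b$, we see that if $(*)$ holds for $R$, then it holds at all late stages. Operation (2) then makes $w$ a word in $a$ and $b$. Thus:\medskip

\noindent $(\ddagger)$ {\it Let $a,b,w\in T_m$. Assume that, for all $k\leq m$ and all $\gamma$, $p_{k,m}(w)\in T^\gamma_k$ whenever $p_{k,m}(a)$ and $p_{k,m}(b)$ commute modulo $T^\gamma_k$. Then $w\in\langle a,b\rangle$.}

\bul We check that $T$ is graded. Clearly $T^0_m=T_m$, and $T^\gamma_m=\{1\}$ for $\gamma\geq\lambda_m$. If $\gamma<\lambda_m$ and $r(\nu)=\gamma$, then $a_\nu\in T^\gamma_m\setminus T^{\gamma+1}_m$. Let $\gamma$ be a limit ordinal and $v\in\FF_m$. By $(\dagger)$, for some finite $\Sigma$, whether $v$ lies in $T^\beta_m$ depends only on the set $\{\nu\in\Sigma\cap I_m\mid r(\nu)\geq\beta\}$. This set is the same for $\gamma$ as for some $\beta<\gamma$. Hence $T^\gamma_m=\bigcap_{\beta<\gamma}T^\beta_m$.

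The inclusion $p_m[T^\gamma_{m+1}]\subseteq T^{\gamma+1}_m$ holds because $r(\nu^-)>r(\nu)$. For the converse, let $\nu\in I_m$ and $L_\nu:=\langle a_\nu,b_\nu\rangle\leq T_m$. In each group $T_k/T^\beta_k$ with $k\leq m$, the images of $a_\nu$ and $b_\nu$ either do not commute or are both trivial. So $(\ddagger)$ applies to every conjugate $w$ of $a_\nu$ or $b_\nu$, and $L_\nu$ is normal in $T_m$. Therefore $T^{\gamma+1}_m$ is generated by the subgroups $L_\nu$ with $r(\nu)>\gamma$. For such a $\nu$ we have $\nu^\frown\gamma\in I_{m+1}$, $L_{\nu^\frown\gamma}\subseteq T^\gamma_{m+1}$ and $p_m[L_{\nu^\frown\gamma}]=L_\nu$.

\bul We check (a). Two commuting elements of $T_m$ already commute at a finite stage, in a torsion-free hyperbolic group. So they are powers of a single element $t$. As the groups $T_m/T^\gamma_m$ are torsion-free, all non-trivial powers of $t$ have the same rank.

\bul We check (b), by applying $(\ddagger)$ to $w\in T^{\lambda_n}_m$. For each $k\leq m$, $p_{k,m}(w)\in T^{\lambda_n}_k$. So $p_{k,m}(w)\in T^\gamma_k$ if $\gamma\leq\lambda_n$, and also if $k\leq n$, since then $T_k^{\lambda_n}=\{1\}$. If $k>n$ and $\gamma>\lambda_n$, then $p_{n,k}$ is trivial on $T^\gamma_k$, so that $p_{k,m}(a)$ and $p_{k,m}(b)$ do not commute modulo $T^\gamma_k$.

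\bul We check (c). Represent $a,b,a',b'$ by words. The first two commute at no stage along $c$. If $c\neq d$, the corresponding task (3) is performed at some level $l$ for the pair $(c\res l,d\res l)$. If $c=d$, then $a',b'$ commute in $Q_{n,\Lambda}$ at all late stages, and the corresponding task (4) is performed. In both cases the word $u_{i,j}$ chosen then is as required.\hfill$\square$

\section{The gaps.}

\noindent{\bf Notation.} We fix $(\lambda_m)$ and $(T(c))_{c\in2^\omega}$ as in Theorem \ref{towers}. Let ${\cal T}(c)$ be the class of graded towers of the form $T(c)[x]^\gamma$, with $x\in X_{T(c)}$ and $\gamma<\Lambda$. If $N\in{\cal T}(c)$, then the twists of $N$ and the towers $N^\beta$, for $\beta<\Lambda$, are also in ${\cal T}(c)$. We write $p$ for the maps of whichever tower is under consideration.

\begin{lem}\label{sub}
Let $N\in{\cal T}(c)$, and let $S$ be a subtower of $N$ which is not pro-trivial.\smallskip

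\noindent (a) There is $n$ such that $p_{n,m}[S_m]$ is non-abelian for every $m\geq n$.\smallskip

\noindent (b) $N^\beta$ is a subtower of $S$ for all large $\beta<\Lambda$.
\end{lem}

\begin{pf} (a) Otherwise, for each $n$ there is $m(n)\geq n$ such that $A_n:=p_{n,m(n)}[S_{m(n)}]$ is abelian. Fix $n_0$ with $p_{n_0,m}[S_m]\neq\{1\}$ for all $m\geq n_0$. For $n\geq n_0$, $A_n$ is non-trivial, and by Theorem \ref{towers}.(a) its non-trivial elements have a common rank $r_n$ in $T(c)$. Take $m\geq\max(m(n),m(n+1))$ and $s\in S_m$ with $p_{n_0,m}(s)\neq1$. Then $p_{n+1,m}(s)\in A_{n+1}\setminus\{1\}$, and its image is in $A_n\setminus\{1\}$. So $r_{n+1}<r_n$ for all $n\geq n_0$, which is absurd.\medskip

\noindent (b) Let $n$ be given by (a). Twisting only changes $p_{n,m}$ by an inner automorphism of $T_n(c)$. So Theorem \ref{towers}.(b) gives $T^{\lambda_n}_m(c)\subseteq S_m$ for $m\geq n$. For $m<n$, this group is trivial. Finally, $N^\beta_m\subseteq T^{\lambda_n}_m(c)$ for $\beta\geq\lambda_n$.
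\end{pf}

The next lemma compares several reductions of the same relation.

\begin{lem}\label{joint}
Let $(M(i))_{i\in J}$ be a non-empty countable family of towers from $\bigcup_c{\cal T}(c)$ such that, for each $m$, only finitely many of the groups $M_m(i)$ are non-trivial. Assume that $F\leq_BE_{M(i)}$ for every $i\in J$, and that $F\not\leq_BE_\infty^\omega$. Then there are $i\in J$ and $n\in\omega$ with the following property. For each $j\in J$, there are $m\geq n$, non-commuting elements $a,b\in M_n(i)$, and $a',b'\in M_m(j)$, such that every group word $u$ with $u(a',b')=1$ satisfies $u(a,b)=1$.
\end{lem}

\begin{pf} The product $M$ of the towers $M(i)$ is a tower of countable groups, and $E_M$ is the product of the relations $E_{M(i)}$. If $f_i$ reduces $F$ to $E_{M(i)}$, then $f:=(f_i)_{i\in J}$ reduces $F$ to $E_M$. Theorem \ref{dich} gives $x$, $S$ and $\varphi$. Replacing each $M(i)$ with a twist, which does not change its groups, we may assume that $x=1$.

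As $S$ is not pro-trivial and each level has finitely many non-trivial factors, the projection of $S$ to some $M(i)$ is not pro-trivial. Let $n$ be given by Lemma \ref{sub}.(a) for this projection, and fix $j\in J$. Let $K_m$ be the group of $i$-th components of those elements of $S_m$ whose $j$-th component is $1$. This defines a subtower $K$ of $M(i)$.

\bul The subtower $K$ is pro-trivial. Indeed, let $z\in X_K$, and choose $\tilde z\in X_S$ with $i$-th component $z$ and $j$-th component $1$. Both $f_j(\varphi(\tilde z))$ and $f_j(\varphi(1))$ are equivalent to $1$, so that $\varphi(\tilde z)\ F\ \varphi(1)$. Applying $f_i$, we get $z\ E_{M(i)}\ 1$. So $X_K$ is contained in the orbit of $1$. By Lemma \ref{tail}.(b), $K$ contains no $M(i)^\beta$ with $\beta<\Lambda$, and Lemma \ref{sub}.(b) gives the result.

\bul Choose $m\geq n$ with $p_{n,m}[K_m]=\{1\}$. Then choose $s,t\in S_m$ whose $i$-th components have non-commuting images $a,b$ in $M_n(i)$, and let $a',b'$ be their $j$-th components. If $u(a',b')=1$, then the $i$-th component of $u(s,t)$ is in $K_m$, so that $u(a,b)=1$.
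\end{pf}

We can now prove the results stated in the introduction.

\begin{thm}\label{main}
The relations $E_c:=E_{T(c)}$ belong to $\cal P$ and have potential class $\Pm{\xi}$. If $F\leq_BE_c$ and $F\not\leq_BE_\infty^\omega$, then:\smallskip

\noindent (a) $F$ has potential class $\Pm{\xi}$.\smallskip

\noindent (b) $F\not\leq_BE_d$ for $d\neq c$.\smallskip

\noindent (c) There is $F'\in\cal P$ of potential class $\Pm{\xi}$ with $F'<_BF$.
\end{thm}

\begin{pf} The first assertion follows from Theorem \ref{class}. Let $f$ be a Borel reduction of $F$ to $E_c$. Theorem \ref{dich} gives $x$, a subtower $S$ of $N:=T(c)[x]$, and $\varphi$. By Lemma \ref{sub}.(b), there is $k_0$ such that $M(k):=N^{\lambda_k}$ is a subtower of $S$ for all $k\geq k_0$. For such a $k$ and $z,z'\in X_{M(k)}$, we have
$$\varphi(z)\ F\ \varphi(z')\ \Leftrightarrow\ zx\ E_c\ z'x\ \Leftrightarrow\ z\ E_N\ z'\ \Leftrightarrow\ z\ E_{M(k)}\ z',$$
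the last step by Lemma \ref{tail}.(a). So $E_{M(k)}\leq_BF$. By Theorem \ref{class}, $E_{M(k)}$ belongs to $\cal P$ and has potential class $\Pm{\xi}$.\medskip

\noindent (a) This follows from $E_{M(k_0)}\leq_BF\leq_BE_c$.\medskip

\noindent (b) Otherwise we apply Lemma \ref{joint} to the two towers $T(c)$ and $T(d)$, and take $j\neq i$. The conclusion contradicts Theorem \ref{towers}.(c).\medskip

\noindent (c) It is enough to find $k\geq k_0$ with $F\not\leq_BE_{M(k)}$. Suppose that there is none. As $M_m(k)=T^{\lambda_k}_m(c)$ is trivial for $k\geq m$, Lemma \ref{joint} applies to the family $(M(k))_{k\geq k_0}$. It gives $i$ and $n$, and we take $j\geq\max(n,k_0)$. The elements $a,b\in T_n(c)$ do not commute, while $a',b'\in T^{\lambda_j}_m(c)$ have trivial images in $T_n(c)$. This again contradicts Theorem \ref{towers}.(c).
\end{pf}

This is the theorem of the introduction. Its two alternatives exclude each other because $\Pm{3}\subseteq\Sg{\xi}$.\bigskip

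\noindent{\bf Proof of the corollary.} Let $\xi=\omega^\delta$ be any countable ordinal of this form with $\Gamma\subseteq\Sg{\xi}$. No $E_c$ is $\pot(\Gamma)$, so there are $F_c\in\cal B$ with $F_c\leq_BE_c$. As $F_c$ is not $\pot(\Pm{3})$, Theorem \ref{main} applies to it. So $F_c$ has potential class $\Pm{\xi}$. If $F_c\leq_BF_d$, then $F_c\leq_BE_d$, and hence $c=d$. This proves (a).

Now let $F\in\cal B$ with $F\leq_BE_c$. Theorem \ref{main}.(c) gives $F'<_BF$ which is in $\cal P$ and is not $\pot(\Gamma)$. There is $F''\in\cal B$ with $F''\leq_BF'$. Then $F''<_BF$ and $F''\leq_BE_c$, and we get (b) by iterating.\hfill$\square$\bigskip

\noindent{\bf Remarks.} (a) The first instance is $\xi=\omega$. It already gives a relation of potential class $\Pm{\omega}$ below which any relation of finite potential class is $\pot(\Pm{3})$.\smallskip

\noindent (b) Let $F$ be a Borel equivalence relation with $F\not\leq_BE_\infty^\omega$. By Theorem \ref{main}, $F$ reduces to at most one of the relations $E_c$, even when $\xi$ is allowed to vary. So there are members of $\cal P$ of arbitrarily high potential class that are incomparable with $F$. This is the analogue, inside the class of isomorphism relations, of the main theorem of [C-Le-M], with $E_\infty^\omega$ in place of $E_0$.

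\section{References.}

{\small\parindent=0pt\parskip=2pt

[A]\ \ S. Allison, {\it Non-Archimedean TSI Polish groups and their potential Borel complexity spectrum}, arXiv:2010.05085

[B-K]\ \ H. Becker and A. S. Kechris, {\it The descriptive set theory of Polish group actions}, Cambridge University Press, 1996

[Be-Lu-P]\ \ J. Bergfalk, M. Lupini and A. Panagiotopoulos, {\it The definable content of homological invariants I: Ext and $\lim^1$}, Proc. London Math. Soc. 129 (2024)

[Bo-Ka]\ \ A. K. Bousfield and D. M. Kan, {\it Homotopy limits, completions and localizations}, Lect. Notes in Math. 304, Springer-Verlag, 1972

[C-Le-M]\ \ J. D. Clemens, D. Lecomte and B. D. Miller, {\it Dichotomy theorems for families of non-cofinal essential complexity}, Adv. Math. 304 (2017), 285--299

[G]\ \ J. Greb\'\i k, {\it Borel equivalence relations induced by actions of tsi Polish groups}, arXiv:2107.14439

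[H-K-Lo]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, {\it A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990), 903--928

[Hj-K]\ \ G. Hjorth and A. S. Kechris, {\it Recent developments in the theory of Borel reducibility}, Fund. Math. 170 (2001), 21--52

[Hj-K-Lo]\ \ G. Hjorth, A. S. Kechris and A. Louveau, {\it Borel equivalence relations induced by actions of the symmetric group}, Ann. Pure Appl. Logic 92 (1998), 63--112

[K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer-Verlag, 1995

[Le1]\ \ D. Lecomte, {\it Tests \`a la Hurewicz dans le plan}, Fund. Math. 156 (1998), 131--165

[Le2]\ \ D. Lecomte, {\it Potential Wadge classes}, Mem. Amer. Math. Soc. 221, no. 1038 (2013)

[Lo]\ \ A. Louveau, {\it On the reducibility order between Borel equivalence relations}, Logic, methodology and philosophy of science IX, North-Holland (1994), 151--155

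[Lo-SR]\ \ A. Louveau and J. Saint Raymond, {\it Borel classes and closed games: Wadge-type and Hurewicz-type results}, Trans. Amer. Math. Soc. 304 (1987), 431--467

[Lu]\ \ M. Lupini, {\it Complexity classes of Polish subgroups}, arXiv:2202.01965

[Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory}, North-Holland, 1980

[Ol]\ \ A. Yu. Ol'shanskii, {\it On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409

[Os1]\ \ D. V. Osin, {\it Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006), 99--118

[Os2]\ \ D. V. Osin, {\it Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. 172 (2010), 1--39

[Sc]\ \ K. Schmidt, {\it Cocycles on ergodic transformation groups}, Macmillan, 1977

[Si]\ \ J. H. Silver, {\it Counting the number of equivalence classes of Borel and coanalytic equivalence relations}, Ann. Math. Logic 18 (1980), 1--28

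[So]\ \ S. Solecki, {\it Equivalence relations induced by actions of Polish groups}, Trans. Amer. Math. Soc. 347 (1995), 4765--4777
}

\end{document}
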